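\documentclass[11pt]{amsart}

\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Kill}{\mathcal B}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\R}{\mathbb R}
\newcommand{\cF}{\mathcal F}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
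\newcommand{\norm}[1]{\lVert #1\rVert}

\title[Left-invariant Einstein metrics on $S^3\times S^3$]
{A short proof of the classification of left-invariant Einstein metrics on $S^3\times S^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Gu and Qi recently finished the proof that a left-invariant Einstein metric on
$\mathrm{SU}(2)\times\mathrm{SU}(2)\cong S^3\times S^3$ is homothetic to the
standard product metric or to Jensen's nearly K\"ahler metric. Their argument
treats the metrics with little symmetry, and relies for the others on earlier
classifications, including Gr\"obner basis computations. We give a short proof
of the whole theorem that uses neither those classifications nor a computer.
A Bochner inequality and a concavity argument show that every such metric has a
$\mathbb Z_2\times\mathbb Z_2$ symmetry. A monotonicity argument enlarges this
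group to $SO(3)$, and three scalar equations are left to solve.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
{\small\tableofcontents}

\section{Introduction and main results}

Left-invariant metrics on $S^3\times S^3$ were the last open case in the
classification of compact simply connected homogeneous Einstein six-manifolds.
That case was settled by the combined work of \cite{NR,BCHL,GQ}. The purpose of
this paper is to replace this combination by one short argument.

\subsection{Geometric conventions}

Throughout, $G=\mathrm{SU}(2)\times\mathrm{SU}(2)$, with Lie algebra
$\fg=\fg_1\oplus\fg_2$. Each ideal is identified with $\R^3$, the bracket being
the cross product. The Killing form $\Kill$ is then $-2$ times the Euclidean
inner product, and the inner automorphisms of $G$ act on $\fg$ as
$\Ad(G)=SO(3)\times SO(3)$. We specify a left-invariant metric by its quadratic
form in $(X,Y)\in\R^3\oplus\R^3$. The standard product metric and Jensen's
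nearly K\"ahler metric are
\[
g_{\rm can}=|X|^2+|Y|^2,
\qquad
g_{\rm NK}=2|X|^2-2\,X\cdot Y+2|Y|^2 .
\]
It is well known that both are Einstein; see \cite{Jensen,BCHL}. The
\emph{inner isotropy} $K(g)$ of a left-invariant metric $g$ is its stabilizer
in $\Ad(G)$.

\subsection{Previous results and sources of the method}

The existing proof is divided according to $K(g)$. Nikonorov and Rodionov
\cite{NR} classified the Einstein metrics with $\dim K(g)>0$. Belgun, Cort\'es,
Haupt and Lindemann \cite{BCHL} treated the finite groups of order greater than
two, and the involutions of trace $2$. Their essential case
$\mathbb Z_2\times\mathbb Z_2$ is a system of ten polynomial equations, which
they solve by a machine computation of a Gr\"obner basis with $55$ elements.
Gu and Qi \cite{GQ} then proved, by two separate case analyses, that $K(g)$ is
never trivial and that an involution of trace $-2$ in $K(g)$ lies in a Klein
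four subgroup of $K(g)$.

We use none of these results, but we do use some of the ideas behind them. As
in all three papers, we regard Einstein metrics as critical points of scalar
curvature, following Jensen \cite{Jensen}. Square roots of cofactor matrices
appear as coordinates in \cite{BCHL} and, in matrix form, in \cite{GQ}; they
amount to Milnor's description of a three-dimensional unimodular bracket by a
symmetric matrix \cite{Milnor}. From \cite{GQ} we also take the plan of
diagonalizing the coupling between the two factors by a singular value
decomposition, and then using eigenvalue bounds to eliminate the remaining
off-diagonal entries. Our eigenvalue bound is a case of the classical
Bochner--Yano inequality for co-closed one-forms. What is new is a
parametrization that treats the two factors alike and makes this inequality
directly applicable, together with the concavity and monotonicity arguments
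that it permits.

\subsection{Main theorems}

The first step produces a Klein four subgroup, with no assumption on $K(g)$.

\begin{theorem}[Automatic Klein four symmetry]\label{thm:klein}
If $g$ is a left-invariant Einstein metric on $G$, then $K(g)$ contains a
conjugate of the group
$\{(R,R):R\in SO(3)\text{ diagonal}\}\cong\mathbb Z_2\times\mathbb Z_2$.
\end{theorem}

The second step takes the place of the computer algebra.

\begin{theorem}[Enhancement to $SO(3)$]\label{thm:so3}
If $g$ is a left-invariant Einstein metric on $G$, then $K(g)$ contains a
conjugate of the group $\{(R,R):R\in SO(3)\}$.
\end{theorem}

The metrics with this much symmetry depend on three parameters, and solving for
them gives the classification.

\begin{theorem}[Complete classification]\label{thm:classification}
After rescaling and pulling back by an inner automorphism, every left-invariant
Einstein metric on $G$ is one of
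\begin{equation}\label{eq:list}
g_{\rm can},\qquad |X-Y|^2+|Y|^2,\qquad |X|^2+|X-Y|^2,\qquad g_{\rm NK}.
\end{equation}
The first three are isometric. In particular, $g_{\rm can}$ and $g_{\rm NK}$
are the only left-invariant Einstein metrics on $S^3\times S^3$ up to homothety
and isometry.
\end{theorem}

\subsection{Outline of the proof}

Section~\ref{sec:prelim} lists the standard facts that we quote and two matrix
lemmas. In Sections~\ref{sec:param} and~\ref{sec:scalar} a metric is described
by two positive-definite matrices $P,Q$ and the cosines $c_1,c_2,c_3$ of the
principal angles between $\fg_1^*$ and $\fg_2^*$. The Einstein metrics are then
critical points of an explicit function $\cF$. Section~\ref{sec:klein} shows
that an Einstein metric lies in a region where $\cF$ is strictly concave in the
trace-free parts of $P$ and $Q$. This forces $P$ and $Q$ to be diagonal and
proves Theorem~\ref{thm:klein}. Section~\ref{sec:so3} compares the diagonal
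equations for two indices and proves Theorem~\ref{thm:so3}. The equations that
remain are solved in Section~\ref{sec:synthesis}.

\section{Preliminaries}\label{sec:prelim}

We quote three textbook facts. In (i) and (ii), $g$ is a left-invariant metric
on $G$ with scalar curvature $S$, and $(Z_a)$ is a $g$-orthonormal basis of
$\fg$.

\begin{enumerate}[label=\textup{(\roman*)}]
\item Since $G$ is unimodular, \cite[7.38, 7.39]{Besse} give
\begin{align}
\Ric(Z,Z)&=\frac12\sum_{a<b}g([Z_a,Z_b],Z)^2
 -\frac12\sum_a|[Z,Z_a]|_g^2-\frac12\Kill(Z,Z),\label{eq:ricci}\\
S&=-\frac12\sum_{a<b}|[Z_a,Z_b]|_g^2-\frac12\sum_a\Kill(Z_a,Z_a).
\label{eq:scal}
\end{align}
\item Along a smooth curve of left-invariant metrics,
\begin{equation}\label{eq:variation}
\dot S=-\ip{\Ric}{\dot g}_g,\qquad
(\log\Vol)^{\textstyle\cdot}=\tfrac12\tr_g\dot g .
\end{equation}
Indeed, the general formula for $\dot S$ \cite[1.174]{Besse} has two further
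terms, both divergences. They are constant here, and so vanish because $G$ is
compact.
\item On a compact Riemannian manifold with $\Ric\le0$, all Killing fields are
parallel. This is Bochner's theorem \cite[1.84]{Besse}.
\end{enumerate}

Parallel fields commute, whereas the right-invariant fields on $G$, which are
Killing for every left-invariant metric, do not all commute. By (iii), a
left-invariant Einstein metric therefore has positive Einstein constant, and we
may rescale it so that
\begin{equation}\label{eq:normalization}
\Ric_g=\tfrac12\,g .
\end{equation}

Let $\Sym_3^+$ be the cone of positive-definite symmetric $3\times3$ matrices.
We write $\norm{A}^2=\tr(A^TA)$, and $P\succeq I$ if all eigenvalues of the
symmetric matrix $P$ are at least $1$. For $P\in\Sym_3^+$ put
\[
\cof P=(\det P)P^{-1},\qquad D_P=(\cof P)^{1/2},\qquad
\phi(P)=\tfrac12\norm P^2+\log\det P .
\]

\begin{lemma}[The cofactor square root]\label{lem:cof}
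The map $P\mapsto D_P$ is a smooth bijection of $\Sym_3^+$. It satisfies
$\det D_P=\det P$ and
\[
D_Pu\times D_Pv=D_PP(u\times v)\qquad(u,v\in\R^3).
\]
\end{lemma}

\begin{proof}
We have $\det\cof P=(\det P)^2$, which gives the determinant formula and shows
that the inverse map is $D\mapsto(\det D)D^{-2}$. The last formula now follows
from the identity $Du\times Dv=(\det D)D^{-1}(u\times v)$ for $D\in\Sym_3^+$.
\end{proof}

\begin{lemma}[Convexity]\label{lem:convex}
The function $\phi$ is convex on the convex set $\{P\succeq I\}$.
\end{lemma}

\begin{proof}
Its second derivative at $P$ in a symmetric direction $H$ is
$\norm H^2-\norm{P^{-1/2}HP^{-1/2}}^2$, which is nonnegative when $P\succeq I$.
\end{proof}

\section{A symmetric parametrization of left-invariant metrics}\label{sec:param}

Let $e_1,e_2,e_3$ be the standard basis of $\R^3$. Given $P,Q\in\Sym_3^+$,
consider the basis
\[
E_i=(D_Pe_i,0),\qquad F_i=(0,D_Qe_i)\qquad(i=1,2,3)
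\]
of $\fg$, and let $\xi^i,\eta^i$ be the dual basis of $\fg^*$. By
Lemma~\ref{lem:cof}, for each cyclic permutation $(i,j,k)$ of $(1,2,3)$,
\begin{equation}\label{eq:brackets}
[E_j,E_k]=\sum_lP_{li}E_l,\qquad [F_j,F_k]=\sum_lQ_{li}F_l .
\end{equation}

\begin{definition}[The metric of a triple]\label{def:triple}
Let $P,Q\in\Sym_3^+$ and $C=(c_1,c_2,c_3)\in(-1,1)^3$. We denote by $g(P,Q,C)$
the left-invariant metric whose induced inner product on $\fg^*$ is
\begin{equation}\label{eq:dual}
\ip{\xi^i}{\xi^l}=\ip{\eta^i}{\eta^l}=\delta_{il},\qquad
\ip{\xi^i}{\eta^l}=c_i\delta_{il}.
\end{equation}
\end{definition}

This metric depends smoothly on $(P,Q,C)$. Inverting the three $2\times2$
blocks of \eqref{eq:dual} gives
\begin{equation}\label{eq:metric}
g(E_i,E_l)=g(F_i,F_l)=t_i\delta_{il},\qquad
g(E_i,F_l)=-t_ic_i\delta_{il},\qquad\text{where }t_i=\frac1{1-c_i^2}.
\end{equation}

\begin{proposition}[Normal form]\label{prop:normal}
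Every left-invariant metric can be pulled back by an inner automorphism to some
$g(P,Q,C)$ in which the $c_i$ are all nonnegative or all nonpositive.
\end{proposition}

\begin{proof}
The metric induces an inner product on $\fg^*=\fg_1^*\oplus\fg_2^*$. Apply the
singular value decomposition to its restriction to $\fg_1^*\times\fg_2^*$. This
gives orthonormal bases $(\xi^i)$ of $\fg_1^*$ and $(\eta^i)$ of $\fg_2^*$ that
satisfy \eqref{eq:dual} with $c_i\ge0$. Since $\xi^i$ and $\eta^i$ are linearly
independent, $c_i<1$.

Negating all three vectors of either basis reverses its orientation and negates
all the $c_i$. We may thus assume that the dual bases of $\fg_1$ and $\fg_2$
are positively oriented. By the polar decomposition and Lemma~\ref{lem:cof},
they have the form $(U_1D_Pe_i)$ and $(U_2D_Qe_i)$ with $U_1,U_2\in SO(3)$ and
$P,Q\in\Sym_3^+$. Now pull back by $(U_1,U_2)\in\Ad(G)$.
\end{proof}

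\section{Scalar curvature and the Einstein critical equations}\label{sec:scalar}

For cyclic $(i,j,k)$ write
\[
\hat c_i=c_jc_k,\qquad \hat\xi^i=\xi^j\wedge\xi^k,\qquad
\hat\eta^i=\eta^j\wedge\eta^k .
\]
By \eqref{eq:dual}, the induced inner product on $\Lambda^2\fg^*$ satisfies
\begin{equation}\label{eq:two-forms}
\ip{\hat\xi^i}{\hat\xi^l}=\ip{\hat\eta^i}{\hat\eta^l}=\delta_{il},\qquad
\ip{\hat\xi^i}{\hat\eta^l}=\hat c_i\delta_{il}.
\end{equation}
Define
\[
W_C(P,Q)=\sum_{i,l}t_l\bigl(P_{li}^2+Q_{li}^2-2c_l\hat c_iP_{li}Q_{li}\bigr).
\]
Because $|c_l\hat c_i|<1$, this is a positive-definite quadratic form in
$(P,Q)$.

\begin{proposition}[Scalar curvature and volume]\label{prop:scalar}
The scalar curvature $S$ and the relative volume
$V=\Vol(G,g)/\Vol(G,g_{\rm can})$ of $g=g(P,Q,C)$ are
\[
S=\tr\cof P+\tr\cof Q-\tfrac12W_C(P,Q),\qquad
V=\frac{\sqrt{t_1t_2t_3}}{\det P\det Q}.
\]
\end{proposition}

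\begin{proof}
By \eqref{eq:brackets}, the Lie bracket is the element
\[
\sum_{i,l}\bigl(P_{li}\,\hat\xi^i\otimes E_l+Q_{li}\,\hat\eta^i\otimes F_l\bigr)
\]
of $\Lambda^2\fg^*\otimes\fg$. Its squared norm is the first sum in
\eqref{eq:scal}, and by \eqref{eq:metric} and \eqref{eq:two-forms} it equals
$W_C(P,Q)$. The second sum in \eqref{eq:scal} is $\tr_g\Kill$. Since
$\Kill(E_i,F_l)=0$, \eqref{eq:dual} gives
\[
-\tfrac12\tr_g\Kill=\sum_i\bigl(|D_Pe_i|^2+|D_Qe_i|^2\bigr)
=\tr\cof P+\tr\cof Q .
\]
Finally, the Gram determinant of the basis $(E_i,F_i)$ is $t_1t_2t_3$ for $g$
and $(\det P\det Q)^2$ for $g_{\rm can}$.
\end{proof}

Put $\cF=S+\log V$. As $\tr\cof P=\frac12(\tr P)^2-\frac12\norm P^2$, we obtain
\begin{equation}\label{eq:F}
\cF(P,Q,C)=\tfrac12(\tr P)^2+\tfrac12(\tr Q)^2-\phi(P)-\phi(Q)
-\tfrac12W_C(P,Q)+\tfrac12\sum_i\log t_i .
\end{equation}

\begin{definition}[Einstein triple]
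We call $(P,Q,C)$ an \emph{Einstein triple} if $g(P,Q,C)$ satisfies
\eqref{eq:normalization} and the $c_i$ are all nonnegative or all nonpositive.
\end{definition}

By Proposition~\ref{prop:normal}, it is enough to study Einstein triples. By
\eqref{eq:variation} and \eqref{eq:normalization}, \emph{every Einstein triple
is a critical point of $\cF$} on $\Sym_3^+\times\Sym_3^+\times(-1,1)^3$.

\section{An eigenvalue bound and automatic symmetry}\label{sec:klein}

\begin{lemma}[Bochner bound]\label{lem:bochner}
Every Einstein triple satisfies $P\succeq I$ and $Q\succeq I$.
\end{lemma}

\begin{proof}
Let $\theta=g(Z,\cdot)$ be a left-invariant one-form. The first sum in
\eqref{eq:ricci} is $|d\theta|^2$, and the other two terms combine into a
square. With norms and adjoints taken with respect to $g$,
\[
\tfrac12|\theta|^2=\Ric(Z,Z)
=\tfrac12|d\theta|^2-\tfrac14\norm{\ad_Z+\ad_Z^*}^2\le\tfrac12|d\theta|^2 .
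\]
Take $\theta=\sum_lv_l\xi^l$ with $v\in\R^3$. Then
$d\theta=-\sum_i(Pv)_i\hat\xi^i$ by \eqref{eq:brackets}, so $|\theta|=|v|$ and
$|d\theta|=|Pv|$ by \eqref{eq:dual} and \eqref{eq:two-forms}. Thus
$|Pv|\ge|v|$ for all $v$. Since $P$ is positive definite, $P\succeq I$. The
same argument applies to $Q$.
\end{proof}

\begin{remark}
Our $Q$ is the matrix of the same name in \cite{GQ}. In the normalization
\eqref{eq:normalization}, the two spectral bounds of \cite[Sections~6--8]{GQ}
say that the eigenvalues of $\cof Q$, and of our $\cof P$, exceed $\frac12$.
Lemma~\ref{lem:bochner} is stronger and needs no rank hypothesis.
\end{remark}

\begin{proposition}[Diagonalization]\label{prop:diagonal}
In every Einstein triple, $P$ and $Q$ are diagonal.
\end{proposition}

\begin{proof}
Keep $C$ fixed and consider the convex set
\[
\Omega=\{(P',Q'):P'\succeq I,\ Q'\succeq I,\ \tr P'=\tr P,\ \tr Q'=\tr Q\}.
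\]
On $\Omega$ the trace terms in \eqref{eq:F} are constant, the terms $-\phi$ are
concave by Lemma~\ref{lem:convex}, and $-W_C$ is strictly concave. So
$\cF(\cdot,\cdot,C)$ is strictly concave on $\Omega$. The point $(P,Q)$ belongs
to $\Omega$ by Lemma~\ref{lem:bochner}, and the derivative of $\cF$ vanishes
there. It is therefore the unique maximum point on $\Omega$.

Let $R$ be a diagonal matrix with diagonal entries $\pm1$. The map
$(P',Q')\mapsto(RP'R,RQ'R)$ multiplies $P'_{li}$ and $Q'_{li}$ by the same
sign, so it preserves $W_C$. It also preserves $\phi$, the traces and $\Omega$.
Hence it fixes the unique maximum point. Thus $P$ and $Q$ commute with every
such $R$, and are diagonal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:klein}]
For an Einstein triple, $D_P$ and $D_Q$ are diagonal by
Proposition~\ref{prop:diagonal}. If $R\in SO(3)$ is diagonal, then $(R,R)$
multiplies $E_i$ and $F_i$ by the same sign, and so preserves
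\eqref{eq:metric}.
\end{proof}

\section{The diagonal equations and the larger symmetry group}\label{sec:so3}

Fix an Einstein triple, and write $P=\diag(p_1,p_2,p_3)$ and
$Q=\diag(q_1,q_2,q_3)$. Lemma~\ref{lem:bochner} says that $p_i,q_i\ge1$. Set
\[
c=c_1c_2c_3,\qquad m_i=t_i-1=c_i^2t_i,\qquad
w_i=p_i^2+q_i^2-2cp_iq_i,\qquad \mu=c\sum_lt_lp_lq_l .
\]
For diagonal matrices $W_C=\sum_it_iw_i$. Also
$c_i\,\partial t_i/\partial c_i=2m_it_i$ and $c_i\,\partial c/\partial c_i=c$.
The vanishing of $\partial\cF/\partial p_i$, $\partial\cF/\partial q_i$ and
$c_i\,\partial\cF/\partial c_i$ therefore reads
\begin{align}
\tr P&=p_i+p_i^{-1}+t_i(p_i-cq_i),\label{eq:p}\\
\tr Q&=q_i+q_i^{-1}+t_i(q_i-cp_i),\label{eq:q}\\
\mu&=m_i(t_iw_i-1).\label{eq:c}
\end{align}
The quantities $\tr P$, $\tr Q$, $c$ and $\mu$ are the same for all $i$. We
shall show that $p_i$, $q_i$ and $t_i$ are as well.

\begin{lemma}[Sign of the coupling]\label{lem:sign}
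Either $C=0$, or all the $c_i$ are positive.
\end{lemma}

\begin{proof}
If $c>0$, the $c_i$ are positive because they have a common sign. If $c\le0$,
then $\mu\le0$ and $t_iw_i\ge p_i^2+q_i^2\ge2$. Equation \eqref{eq:c} gives
$m_i\le0$, so $c_i=0$ for each $i$.
\end{proof}

Give $\R^2$ the inner product
\[
\ip{(a,b)}{(a',b')}_c=(a-cb)a'+(b-ca)b',
\]
which is positive definite because $|c|<1$. The vector $z_i=(p_i,q_i)$ has
$|z_i|_c^2=w_i$.

\begin{lemma}[Monotonicity]\label{lem:monotone}
For all $i,j$ we have $\ip{t_iz_i-t_jz_j}{z_i-z_j}_c\le0$. In particular,
$t_i=t_j$ implies $z_i=z_j$.
\end{lemma}

\begin{proof}
Subtract equations \eqref{eq:p} for $i$ and $j$, and multiply by $p_i-p_j$.
Subtract equations \eqref{eq:q}, and multiply by $q_i-q_j$. The sum of the
results is
\[
\ip{t_iz_i-t_jz_j}{z_i-z_j}_c
=-(p_i-p_j)^2\Bigl(1-\frac1{p_ip_j}\Bigr)
 -(q_i-q_j)^2\Bigl(1-\frac1{q_iq_j}\Bigr).
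\]
The right side is nonpositive because all $p_l,q_l\ge1$.
\end{proof}

\begin{lemma}[A lower bound for $\mu$]\label{lem:mu}
If $C\ne0$, then $\mu>m_im_j$ whenever $i\ne j$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:sign}, the numbers $c_l$, $m_l$, $c$ and $\mu$ are positive.

\smallskip
\noindent\emph{Case $P\ne Q$.}
Subtracting \eqref{eq:q} from \eqref{eq:p} gives
\[
\tr P-\tr Q=(p_l-q_l)h_l,\qquad
h_l=1-\frac1{p_lq_l}+(1+c)t_l\ge(1+c)t_l .
\]
As $p_l\ne q_l$ for some $l$, the left side is nonzero. Dividing by $h_l$ and
summing over $l$ yields $\sum_l1/h_l=1$. By the inequality of arithmetic and
geometric means,
\[
1+c\le\sum_l\frac1{t_l}=3-\sum_lc_l^2\le3-3c^{2/3}<3-3c .
\]
Hence $c<\frac12$, and $w_l\ge2(1-c)p_lq_l>1$. Now \eqref{eq:c} gives
$\mu>m_l(t_l-1)=m_l^2$ for every $l$, and so $\mu>m_im_j$.

\smallskip
\noindent\emph{Case $P=Q$.}
Here $w_l=2(1-c)p_lq_l$, so $\sum_lt_lw_l=2(1-c)\mu/c$. On the other hand,
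\eqref{eq:c} gives $\sum_lt_lw_l=3+\mu\sum_l1/m_l$. Since $1/m_l=c_l^{-2}-1$,
it follows that
\[
\frac3\mu=1+\frac2c-\sum_l\frac1{c_l^2}.
\]
If $k$ is the third index, then
\[
\frac1{m_im_j}-\frac3\mu
=\frac1{c_i^2c_j^2}-\frac2c+\frac1{c_k^2}
=\Bigl(\frac1{c_ic_j}-\frac1{c_k}\Bigr)^2\ge0 .
\]
Thus $\mu\ge3m_im_j>m_im_j$.
\end{proof}

\begin{proposition}[Equality of the three directions]\label{prop:scalar-triple}
Every Einstein triple has the form $(pI,qI,(\gamma,\gamma,\gamma))$ with
$0\le\gamma<1$.
\end{proposition}

\begin{proof}
By Lemmas~\ref{lem:sign} and~\ref{lem:monotone}, it suffices to show that
$t_1=t_2=t_3$. This is clear if $C=0$, so let $C\ne0$ and $i\ne j$. Pair the
identity
\[
2t_it_j(z_i-z_j)=(t_i+t_j)(t_iz_i-t_jz_j)-(t_i-t_j)(t_iz_i+t_jz_j)
\]
with $t_iz_i-t_jz_j$. By Lemma~\ref{lem:monotone},
\[
(t_i-t_j)(t_i^2w_i-t_j^2w_j)\ge(t_i+t_j)\,|t_iz_i-t_jz_j|_c^2\ge0 .
\]
But \eqref{eq:c} gives $t_l^2w_l=t_l+\mu+\mu/m_l$, so the left side equals
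\[
(t_i-t_j)^2\Bigl(1-\frac{\mu}{m_im_j}\Bigr).
\]
The second factor is negative by Lemma~\ref{lem:mu}. Therefore $t_i=t_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:so3}]
For the triple in Proposition~\ref{prop:scalar-triple} we have $D_P=pI$ and
$D_Q=qI$, so \eqref{eq:metric} becomes
\begin{equation}\label{eq:invariant-metric}
g=t\Bigl(\frac{|X|^2}{p^2}-\frac{2\gamma\,X\cdot Y}{pq}+\frac{|Y|^2}{q^2}\Bigr),
\qquad t=\frac1{1-\gamma^2}.
\end{equation}
This form is preserved by $(R,R)$ for every $R\in SO(3)$.
\end{proof}

\section{Synthesis: proof of the classification theorem}\label{sec:synthesis}

\begin{proof}[Proof of Theorem~\ref{thm:classification}]
After rescaling and an inner automorphism, the metric is given by
\eqref{eq:invariant-metric}. Equations \eqref{eq:p} and \eqref{eq:q},
multiplied by $p$ and $q$ respectively, become
\begin{equation}\label{eq:final-pq}
(2-t)p^2+t\gamma^3pq=1,\qquad (2-t)q^2+t\gamma^3pq=1 .
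\end{equation}
If $\gamma=0$, then $t=p=q=1$ and $g=g_{\rm can}$.

Let $\gamma>0$, and write $w$ for the common value of the $w_i$. Dividing
\eqref{eq:c} by $\gamma^2t$ gives $tw=1+3\gamma pq$. The sum of the equations
\eqref{eq:final-pq} is $2(p^2+q^2)-tw=2$. Hence
\begin{equation}\label{eq:final-c}
2(p^2+q^2)=3+3\gamma pq .
\end{equation}
The difference of the equations \eqref{eq:final-pq} shows that $t=2$ or $p=q$.

\smallskip
\noindent\emph{Case $t=2$.}
Then $\gamma=1/\sqrt2$. Equation \eqref{eq:final-pq} gives $pq=\sqrt2$, and
\eqref{eq:final-c} gives $p^2+q^2=3$. So $(p,q)$ is $(\sqrt2,1)$ or
$(1,\sqrt2)$, and \eqref{eq:invariant-metric} is the second or the third metric
in \eqref{eq:list}.

\smallskip
\noindent\emph{Case $p=q$.}
Equations \eqref{eq:final-pq} and \eqref{eq:final-c} give
\[
\frac{1+\gamma-\gamma^2}{1+\gamma}=\frac1{p^2}=\frac{4-3\gamma}{3}.
\]
On clearing denominators the quadratic terms cancel, leaving $\gamma=\frac12$.
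Then $t=\frac43$ and $p^2=\frac65$, so $g=\frac59\,g_{\rm NK}$.

\smallskip
It remains to see that the first three metrics in \eqref{eq:list} are
isometric, which is a standard observation. The diffeomorphism
$\psi(x,y)=(xy^{-1},y)$ of $G$ has left-trivialized differential
\[
(X,Y)\longmapsto(\Ad_y(X-Y),\,Y).
\]
Hence $\psi^*g_{\rm can}=|X-Y|^2+|Y|^2$. Exchanging the two factors takes this
metric to $|X|^2+|X-Y|^2$.
\end{proof}

\begin{remark}
By \eqref{eq:list}, the inner isotropy of a left-invariant Einstein metric is
either $SO(3)\times SO(3)$ or a conjugate of the diagonal $SO(3)$. Both groups
are nontrivial, and in both every involution lies in a Klein four subgroup.
This also recovers the two symmetry theorems
\cite[Theorems~1.1 and~1.2]{GQ}.
\end{remark}

\begin{thebibliography}{9}

\bibitem{BCHL}
F.~Belgun, V.~Cort\'es, A.~S.~Haupt and D.~Lindemann,
\emph{Left-invariant Einstein metrics on $S^3\times S^3$},
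J. Geom. Phys. \textbf{128} (2018), 128--139; arXiv:1703.10512.

\bibitem{Besse}
A.~L.~Besse,
\emph{Einstein Manifolds},
Springer-Verlag, Berlin, 1987.

\bibitem{GQ}
S.~Gu and W.~Qi,
\emph{A complete classification of left-invariant Einstein metrics on
$S^3\times S^3$},
preprint (2026), arXiv:2609.06425.

\bibitem{Jensen}
G.~R.~Jensen,
\emph{The scalar curvature of left-invariant Riemannian metrics},
Indiana Univ. Math. J. \textbf{20} (1971), 1125--1144.

\bibitem{Milnor}
J.~Milnor,
\emph{Curvatures of left invariant metrics on Lie groups},
Adv. Math. \textbf{21} (1976), 293--329.

\bibitem{NR}
Yu.~G.~Nikonorov and E.~D.~Rodionov,
\emph{Compact homogeneous Einstein 6-manifolds},
Differential Geom. Appl. \textbf{19} (2003), 369--378.

\end{thebibliography}

\end{document}
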